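# Sharp denominators for non-archimedean intertwining periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Matringe constructed algebraic intertwining periods for all non-archimedean symmetric pairs. They bounded the denominators by a product over all boundary orbits and all constituents of certain Jacquet modules, and this product can vanish to an order exponential in the rank. We prove that the poles lie on root divisors. For irreducible inducing data, in characteristic zero or large characteristic, we bound their orders by a count of roots that is independent of the data. This bound is attained. We also extend the existence and uniqueness theorem from algebraically closed fields to Noetherian rings, and give explicit Euler-type denominators for $\mathrm{GL}_n$.

## 1. Introduction

### 1.1. Setting

Let $F$ be a non-archimedean local field of characteristic $\neq2$, with uniformizer $\varpi$ and residue field of cardinality $q$ and characteristic $p$. Let $G=\mathbf G(F)$ be connected reductive, $\theta$ an $F$-involution, and $(\mathbf G^\theta)^\circ(F)\subseteq H\subseteq G^\theta$. Let $R$ be a commutative $\mathbb Z[1/p]$-algebra with a fixed $q^{1/2}$. Let $\eta:H\to R^\times$ be a smooth character trivial on unipotent elements.

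For $u\in G$ and a subgroup $S\subseteq G$, put
$$x_u=u\theta(u)^{-1},\qquad \theta_u=\mathrm{Ad}(x_u)\circ\theta,\qquad S_u=S\cap uHu^{-1},\qquad \eta^u=\eta\circ\mathrm{Ad}(u^{-1}).$$
Let $P=MV$ be a parabolic subgroup and $O=PuH$ an *admissible* double coset, meaning $\theta_u(M)=M$. After conjugating $(\theta,H,\eta)$ by $u$, we assume throughout that
$$\theta(M)=M,\qquad O=PH.$$
Write $\partial O=\overline O\smallsetminus O$.

Fix a $\theta$-stable maximal split torus $A_0\subseteq M$, with Weyl group $W$. Give $\mathfrak a=X_*(A_0)\otimes\mathbb Q$ an inner product invariant under $W$ and $\theta$.

For a Levi subgroup $L\supseteq A_0$ with split centre $A_L$, put $\mathfrak a_L=X_*(A_L)\otimes\mathbb Q$. Let $v_L:L\to\mathfrak a_L$ be the valuation homomorphism, normalized by $v_L(\lambda(\varpi))=\lambda$ for $\lambda\in X_*(A_L)$. Put $\Lambda_L=v_L(L)$.

Let $\mathrm{pr}$ be the orthogonal projection onto $\mathfrak s=\mathfrak a_M^{-\theta}$, and set
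$$\Lambda=\mathrm{pr}(\Lambda_M),\qquad \mathcal A=R[\Lambda]=\bigoplus_{\lambda\in\Lambda}Rt^\lambda,\qquad \Psi(m)=t^{\mathrm{pr}\,v_M(m)}.$$

Let $\sigma$ be a smooth $R$-representation of $M$ and $I=I_P^G(\sigma\otimes\Psi)$, with normalized induction. Let $\ell:\sigma\otimes\Psi\to\mathcal A$ be an $\mathcal A$-linear form transforming under $M\cap H$ by $\delta_{P\cap H}\delta_P^{-1/2}\eta$. On sections $\phi\in I$ vanishing on $\partial O$, the integral
$$j_\ell(\phi)=\int_{(P\cap H)\backslash H}\eta(h)^{-1}\ell(\phi(h))\,dh\in\mathcal A$$
is a finite sum. An *extension* of $j_\ell$ always means an $\mathcal A$-linear $(H,\eta)$-equivariant extension to $I$.

### 1.2. Previous results

The best general result I know of is the main theorem of Chen and Matringe. It builds on Blanc–Delorme [BD] for open orbits, and on [MO, MOY1] for admissible orbits over $\mathbb C$.

> **Theorem** [CM, Theorem 5.6]. Let $R$ be an algebraically closed field and $\sigma$ of finite length. Then $j_\ell$ has a unique extension $J_\ell:I\to\mathrm{Frac}\,\mathcal A$, and $d_{\rm CM}J_\ell(I)\subseteq\mathcal A$. Here $d_{\rm CM}$ has one binomial factor for each $(P,H)$-double coset in $\partial O$ and each irreducible subquotient, with multiplicity, of the corresponding Jacquet module of $\sigma$.

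The variants in [CM, Proposition 5.21] are again products over orbits. More is known in special cases.

- In the group case $J_\ell$ is a standard intertwining operator. These have been constructed over rings by Dat [Dat] and Moss–Trias [MT]. Over $\mathbb C$ their poles are classically controlled by reduction to cuspidal data.
- For certain pairs attached to inner forms of $\mathrm{GL}_{2n}$, with $P$ of type $(n,n)$, the pole at the origin is bounded for generic unitary data in [MOY2], and for Speh data in [CM, Theorem 6.5].

The reduction used in the group case is not available for a general pair. The form $\ell$ is arbitrary, and is not known to come from an intertwining period on the cuspidal support; compare [LM].

### 1.3. New results

Let $\Phi\subset\mathfrak a$ be the system of indivisible roots of $A_0$, and let $\Phi_M$ and $\Phi_V$ be the roots occurring in $M$ and $V$. The set of *inversions* is
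$$\mathrm{Inv}=\Phi_V\cap(-\theta\Phi_V).$$
Choose $\mu\in\mathfrak a_M$ positive on $\Phi_V$, and put $\nu_0=\mu-\theta\mu\in\mathfrak s$. Then
$$\langle\alpha,\nu_0\rangle>0\qquad(\alpha\in\mathrm{Inv}).\tag{1}$$
Hence for each inversion $\alpha$, the vector $\mathrm{pr}\,\alpha$ is a positive multiple of a unique primitive $\beta\in\Lambda$. Let $\mathcal B$ be the set of these $\beta$, so that $\mathrm{Inv}=\bigsqcup_{\beta\in\mathcal B}\mathrm{Inv}_\beta$.

**Theorem A (root denominators, in families).** *Let $R$ be Noetherian and $\sigma$ finitely generated and admissible. There are monic polynomials $d_\beta\in R[X]$ with unit constant term such that*
$$d=\prod_{\beta\in\mathcal B}d_\beta(t^\beta)$$
*has the following properties for every $\ell$.*

1. *$j_\ell$ has a unique extension $J_\ell:I\to\mathcal A[1/d]$, and $dJ_\ell(I)\subseteq\mathcal A$.*
2. *For every ring homomorphism $\varphi:\mathcal A[1/d]\to\mathcal A'$, the form $\varphi\circ J_\ell$ is the unique extension of $\varphi\circ j_\ell$.*

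The element $d$ is a non-zero-divisor, and remains one after any change of rings $R\to R'$. So the period commutes with arbitrary base change. Finite-length representations over an algebraically closed field are admissible [Vig, II.2.8], so Theorem A contains the existence and uniqueness statement of [CM].

For the remaining results, $R$ is an algebraically closed field. The ideal $\{a\in\mathcal A:aJ_\ell(I)\subseteq\mathcal A\}$ is an intersection of principal ideals in a factorial ring, hence is principal. By Theorem A it has a generator of the form
$$D_\ell=\prod_{\beta\in\mathcal B}\ \prod_{c\in R^\times}(t^\beta-c)^{m(\beta,c)}.$$
This is the *exact denominator* of $J_\ell$.

Fix a positive system $\Phi_M^+$. Let $\iota$ be the unique element of the coset $W_M\cdot(-\theta)$ that preserves it. Then $\iota^2=1$, and $\iota$ fixes $\mathfrak s$ pointwise and preserves each $\mathrm{Inv}_\beta$. Let
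$$n_\beta=\text{the number of $\iota$-orbits on }\mathrm{Inv}_\beta .$$

**Theorem B (sharp bound on pole orders).** *There is a finite set of primes $\Sigma$, depending only on $(G,\theta)$, with the following property. Suppose that $\operatorname{char}R\notin\Sigma$, for instance $\operatorname{char}R=0$. Let $\sigma$ be irreducible, or more generally a quotient of a representation parabolically induced from an irreducible cuspidal one. Then, for all $\eta,\ell,\beta,c$,*
$$\boxed{\,m(\beta,c)\le n_\beta.\,}$$
*In particular, $D_\ell$ vanishes to order at most $\dim V/(V\cap\theta V)$ at every point.*

Section 7 shows that the bound is attained in two infinite families. One of them is the open period of type $(n,n)$ for $(\mathrm{GL}_{2n}(E),\mathrm{GL}_{2n}(F))$. There, for a suitable irreducible $\sigma$, the orders at the origin are:

| zero of $d_{\rm CM}$ | bound of Theorem B | actual pole |
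|---|---|---|
| $\binom{2n}{n}-1$ | $n(n+1)/2$ | $n(n+1)/2$ |

Theorem B is uniform in $\sigma$. For particular $\sigma$ the order can be smaller, as in [MOY2] and [CM, Theorem 6.5]. I do not claim that $n_\beta$ is attained for every pair.

The proof has two new ingredients. Theorem C (§4) shows that on the cuspidal support the *product* of the ideals attached to boundary orbits can be replaced by their *intersection*. Lemma 5 (§5) uses invariant theory to find an element of small order in this intersection. Theorem C holds in every characteristic $\ne p$, and it also gives explicit denominators for $\mathrm{GL}_n$ (Corollary D).

## 2. Orbits

### 2.1. The geometric lemma

Let $Q=NU$ be a parabolic subgroup with $A_0\subseteq N$. There are finitely many $(Q,H)$-double cosets, and they are locally closed [CM, §3].

Call $u$ *good* if $\theta_u(A_0)=A_0$. Then $x_u$ normalizes $A_0$, and $\theta_u\in W\theta$ on $\mathfrak a$. Every double coset has a good representative. Indeed, $u^{-1}Qu$ contains a $\theta$-stable maximal split torus [HW, Lemma 2.4], and the maximal split tori of $Q$ are $Q$-conjugate. All representatives below are good.

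Let $\pi$ be a smooth representation of $N$ over a commutative $R$-algebra $C$. Let $Z$ be a locally closed union of double cosets. Write $I_Q(Z,\pi)$ for the space of smooth sections over $Z$ with compact support modulo $Q$. Put
$$\mathcal H_k^Q(Z,\pi)=H_k\big(H,\ I_Q(Z,\pi)\otimes\eta^{-1}\big),$$
where $H_k$ is the $k$-th derived functor of coinvariants on smooth representations. Splitting $Z$ into an open and a closed part gives a long exact sequence of $C$-modules.

The next lemma is the homological form of the geometric lemma of [BD], [Off] and [CM, §4].

**Lemma 1.** *Let $u$ be good, $L=N\cap\theta_uN$ and $\xi_u=\delta_{Q_u}\delta_Q^{-1/2}\eta^u$. Let $\pi'$ be the unnormalized Jacquet module of $\pi$ along the parabolic subgroup $N\cap\theta_uQ=L(N\cap\theta_uU)$ of $N$. Then*
$$\mathcal H_k^Q(QuH,\pi)\simeq H_k(L_u,\pi'\otimes\xi_u^{-1}).$$
*Let $z=\lambda(\varpi)$ with $\lambda\in X_*(A_L)^{\theta_u}$. If $f\in C[X]$ and $f(\pi'(z))=0$, then $f(\xi_u(z))$ annihilates these modules for all $k$.*

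*Proof.* Conjugation by $u$ identifies $I_Q(QuH,\pi)$ with the compact induction of $\delta_Q^{1/2}\pi$ from $Q_u$ to $uHu^{-1}$. Compact induction is exact and preserves projectives. The coinvariants of the compact induction of $\tau$ are $(\tau\otimes\delta_{Q_u}^{-1})_{Q_u}$. For these facts see [CM, proof of Lemma 4.1]. So the left side is $H_k(Q_u,\pi\otimes\xi_u^{-1})$.

Write $Q\cap\theta_uQ=L\ltimes U'$. Unipotent elements fixed by $\theta_u$ lie in $uHu^{-1}$ [CM, Fact 3.1], so $Q_u=L_u\ltimes U'^{\theta_u}$. The quotient
$$U'/(U\cap\theta_uU)=(N\cap\theta_uU)\times(U\cap\theta_uN)$$
has its two factors exchanged by $\theta_u$. Its fixed points lift to $U'$, because $U\cap\theta_uU$ is uniquely $2$-divisible. Hence $U'^{\theta_u}$ projects onto $N\cap\theta_uU$.

The character $\xi_u$ is trivial on $U'^{\theta_u}$, and taking coinvariants under this group is exact and preserves projectives. This gives the isomorphism.

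Finally, $z$ lies in $(\mathbf G^{\theta_u})^\circ(F)$, so it is a central element of $L_u$. Central elements act trivially on homology. Thus $\pi'(z)$ induces the scalar $\xi_u(z)$. ∎

### 2.2. Boundary orbits and inversions

The following lemma refines [CM, Lemma 5.1], and the proof adapts theirs.

**Lemma 2.** *Let $u\in\partial O$ be good. If $\nu\in\mathfrak s$ satisfies $\theta_u\nu=-\nu$, then $\nu$ is orthogonal to some inversion. In particular $\theta_u\nu_0\ne-\nu_0$.*

*Proof.* Suppose that no inversion is orthogonal to $\nu$. After scaling, $\nu$ is a cocharacter. Its centralizer $\mathbf G_\nu$ is a $\theta$-stable Levi subgroup containing $\mathbf M$. It contains $x_u$, because $\theta_u\nu=\theta\nu=-\nu$. None of its roots is an inversion, so its parabolic subgroup $\mathbf P_\nu=\mathbf P\cap\mathbf G_\nu$ is $\theta$-stable.

The Zariski closure of $\mathbf P_\nu x_u\mathbf P_\nu$ contains the closed Bruhat cell $\mathbf P_\nu$. Since $\mathbf P_\nu\subseteq\mathbf P\cap\theta\mathbf P$, the closure of $\mathbf Px_u\theta(\mathbf P)$ contains $\mathbf P\theta(\mathbf P)$. Conversely, $x_u$ lies in the closure of $\mathbf P\theta(\mathbf P)$, because $u\in\overline O$. So these two Bruhat cells coincide. Therefore $u\in\mathbf Z(F)$, where $\mathbf Z$ is the preimage of $\mathbf P\theta(\mathbf P)$ under $g\mapsto x_g$.

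Let $g\in\mathbf Z(F)$. After right translation,
$$T_g\mathbf Z=\{Y\in\mathfrak g:(1-\theta_g)Y\in\mathfrak p+\theta_g\mathfrak p\}.$$
Suppose $(1-\theta_g)Y=Y_1+\theta_gY_2$ with $Y_1,Y_2\in\mathfrak p$. Applying $(1-\theta_g)/2$ shows that $Y-(Y_1-Y_2)/2$ is fixed by $\theta_g$. Thus $T_g\mathbf Z=\mathfrak p+\mathfrak g^{\theta_g}$.

The orbit map of $\mathbf P\times(\mathbf G^\theta)^\circ$ at $g$ therefore has surjective differential. It follows that $\mathbf Z$ is smooth at $g$ and that $PgH$ is open in $\mathbf Z(F)$. Taking $g=u$, we find that $PuH$ meets $O$, a contradiction.

The last assertion follows from (1). ∎

**Lemma 3.** *Let $u\in\partial O$ be good and $L=M\cap\theta_uM$. There are $\lambda\in X_*(A_L)^{\theta_u}$, $\beta\in\mathcal B$ and an integer $m\geq1$ with $\mathrm{pr}\,\lambda=m\beta$.*

*Proof.* Since $\mathfrak s\subseteq\mathfrak a_L$, the orthogonal complement of $\mathrm{pr}(\mathfrak a_L^{\theta_u})$ in $\mathfrak s$ is $\mathfrak s\cap\mathfrak a^{-\theta_u}$. By Lemma 2 this space is covered by the finitely many hyperplanes $\alpha^\perp$, $\alpha\in\mathrm{Inv}$. So it lies in one of them. For that $\alpha$ we have $\mathrm{pr}\,\alpha\in\mathrm{pr}(\mathfrak a_L^{\theta_u})$. Now clear denominators. ∎

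## 3. Proof of Theorem A

Let $PuH\subseteq\partial O$. Take $\lambda,\beta,m$ from Lemma 3 and put $z=\lambda(\varpi)$. Let $\sigma'$ be the Jacquet module of $\sigma$ along $M\cap\theta_uP$.

The module $\sigma'$ is finitely generated. It is also admissible, because Jacquet functors preserve admissibility over every Noetherian $\mathbb Z[1/p]$-algebra [DHKM, Corollary 1.5]. So it is generated by its fixed vectors under some compact open subgroup, and these form a finite $R$-module.

By Cayley–Hamilton, a monic $g\in R[X]$ kills $\sigma'(z)+\sigma'(z)^{-1}$. Then $f(X)=X^{\deg g}g(X+X^{-1})$ is monic, has constant term $1$, and kills $\sigma'(z)$.

On $\sigma'\otimes\Psi$ the element $z$ acts by $\sigma'(z)t^{m\beta}$. By Lemma 1, the element $f(\xi_u(z)t^{-m\beta})$ kills $\mathcal H_k^P(PuH,\sigma\otimes\Psi)$ for all $k$. Up to a unit, it is a monic polynomial in $t^\beta$ with unit constant term.

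Let $d$ be the product of these polynomials over the double cosets in $\partial O$. By the long exact sequences, $d$ kills $\mathcal H_k^P(\partial O,\sigma\otimes\Psi)$ for all $k$. Hence it kills the kernel and cokernel of
$$\mathcal H_0^P(O,\sigma\otimes\Psi)\longrightarrow\mathcal H_0^P(\overline O,\sigma\otimes\Psi).\tag{2}$$

The integral $j_\ell$ is a linear form on the source of (2). Any extension of $j_\ell$ vanishes on the sections that vanish on $\overline O$. So extensions are exactly the linear forms on the target of (2) that pull back to $j_\ell$.

The map (2) becomes an isomorphism after inverting $d$. This gives existence and uniqueness with values in any $\mathcal A[1/d]$-module. Since $d$ kills the cokernel, $dJ_\ell(I)\subseteq\mathcal A$. ∎

## 4. Intersections instead of products

From now on $R$ is an algebraically closed field.

Let $Q=NU\subseteq P$, with $A_0\subseteq N\subseteq M$. Let $\rho$ be an irreducible cuspidal representation of $N$ with central character $\omega$. Suppose that $\sigma$ is a quotient of $I_{Q\cap M}^M\rho$. Every irreducible $\sigma$ is such a quotient: embed $\sigma^\vee$ in a representation induced from an irreducible cuspidal one [Vig, II.2], and dualize.

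Put $\mathcal C=R[\Lambda_N]$, and let $\pi=\rho\otimes t^{v_N}$ be the universal unramified twist of $\rho$. The projection induces a ring homomorphism $\mathrm{pr}:\mathcal C\to\mathcal A$. Write $\mathcal H_k(Z)=\mathcal H_k^Q(Z,\pi)$.

Fix good representatives of the $(Q,H)$-double cosets. Call a representative $u$ *relevant* if $\theta_uN=N$. For such $u$ define the ideal
$$\mathfrak b_u=\Big(\omega(\lambda(\varpi))\,t^\lambda-\xi_u(\lambda(\varpi))\ :\ \lambda\in X_*(A_N)^{\theta_u}\Big)\subseteq\mathcal C .$$
By Lemma 1, $\mathfrak b_u$ kills $\mathcal H_k(QuH)$ for all $k$. If $u$ is not relevant, then $\mathcal H_k(QuH)=0$ by cuspidality.

**Proposition 4.** *Let $Z$ be a closed union of $(Q,H)$-double cosets. If $b\in\mathcal C$ kills $\mathcal H_0(\Omega)$ for every double coset $\Omega\subseteq Z$, then $b$ kills $\mathcal H_0(Z)$.*

*Proof.* We use induction on the number of double cosets. Choose $\Omega=QuH$ open in $Z$, and let $y\in\mathcal H_0(Z)$. By induction $b$ kills $\mathcal H_0(Z\smallsetminus\Omega)$. So $by$ is the image of some $y_0\in\mathcal H_0(\Omega)$. We show that $y_0=0$. We may assume that $u$ is relevant.

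*Claim. Some $s\in\mathcal C$ kills all $\mathcal H_k(\partial\Omega)$ and acts injectively on $\mathcal H_0(\Omega)$.*

Let $\nu\in\mathfrak a_N^{-\theta_u}$ be the vector $\nu_0$ attached to $(Q,\theta_u)$. Grade $\mathcal C$ by $\deg t^\lambda=\langle\lambda,\nu\rangle$. Since $v_N(N_u)\subseteq\mathfrak a_N^{\theta_u}$, the group $N_u$ preserves the resulting grading of $\pi$. Hence
$$\mathcal H_0(\Omega)=(\pi\otimes\xi_u^{-1})_{N_u}$$
is a graded $\mathcal C$-module.

Let $u'\in\partial\Omega$ be relevant. Lemma 2, applied to $(Q,\theta_u,uHu^{-1})$, gives $\theta_{u'}\nu\neq-\nu$. So there is $\lambda\in X_*(A_N)^{\theta_{u'}}$ with $\langle\lambda,\nu\rangle>0$. The corresponding generator of $\mathfrak b_{u'}$ is a nonzero constant plus a term of positive degree. It therefore acts injectively on any graded module, as one sees on the component of lowest degree. The product $s$ of these generators, over all relevant $u'\in\partial\Omega$, proves the claim.

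Now consider the exact sequence
$$\mathcal H_1(\partial\Omega)\to\mathcal H_0(\Omega)\xrightarrow{\ i\ }\mathcal H_0(\overline\Omega)\to\mathcal H_0(\partial\Omega).$$
Let $\bar y\in\mathcal H_0(\overline\Omega)$ be the restriction of $y$. Then $b\bar y=i(y_0)$. Also $s\bar y=i(y_1)$ for some $y_1\in\mathcal H_0(\Omega)$. Since $by_1=0$,
$$i(sy_0)=sb\bar y=i(by_1)=0 .$$
Thus $sy_0$ comes from $\mathcal H_1(\partial\Omega)$, and so $s^2y_0=0$. By injectivity, $y_0=0$. ∎

Let $\mathcal U$ be the set of relevant representatives lying in $\partial O$.

**Theorem C.** *For every $b\in\bigcap_{u\in\mathcal U}\mathfrak b_u$ and every $\ell$, the exact denominator $D_\ell$ divides $\mathrm{pr}(b)$.*

*Proof.* Induction in stages gives a surjection $I_Q^G(\pi)\otimes_{\mathcal C}\mathcal A\to I$. It preserves vanishing on the closed set $\partial O$, because $\partial O$ is left $P$-stable. Hence $\mathcal H_0^P(\partial O,\sigma\otimes\Psi)$ is a quotient of $\mathcal H_0(\partial O)\otimes_{\mathcal C}\mathcal A$. By Proposition 4 it is killed by $\mathrm{pr}(b)$.

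The form $J_\ell$ is $\mathcal A$-valued on sections vanishing on $\partial O$. So $J_\ell$ modulo $\mathcal A$ factors through $\mathcal H_0^P(\partial O,\sigma\otimes\Psi)$. Therefore $\mathrm{pr}(b)J_\ell(I)\subseteq\mathcal A$. ∎

## 5. A polynomial of small degree

We use the following standard facts about a Weyl group [Hum, §1.12 and Chapter 3].

- Its invariants form a polynomial ring and separate its orbits.
- The Jacobian of a system of basic invariants is a nonzero multiple of the product of the positive roots.
- The pointwise stabilizer of any subset is generated by the reflections it contains.

Roots are viewed as linear forms through the inner product.

**Lemma 5.** *Let $\Phi'\subset\mathfrak a$ be a reduced crystallographic root system with Weyl group $W'$. Let $\iota$ be an isometry with $\iota^2=1$ that preserves a positive system $\Phi'^+$. Let $\nu$ be a dominant $\iota$-fixed vector, $W_\nu$ its stabilizer in $W'$, and $S=\{\alpha\in\Phi':\langle\alpha,\nu\rangle>0\}$. There is a homogeneous $\Delta\in\mathbb Q[\mathfrak a]$ such that:*

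1. *$\Delta=\prod_{\alpha\in S/\iota}\alpha$ on $\mathfrak a^\iota$;*
2. *$\Delta(y)=0$ whenever $w\iota y=y$ for some $w\in W'\smallsetminus W_\nu$.*

*Proof.* **Construction.** Since $\iota$ normalizes $W'$ and $W_\nu$, we can choose homogeneous basic invariants $f_i^\pm$ of $W'$ and $g_j^\pm$ of $W_\nu$ on which $\iota$ acts by the indicated sign.

The sum of the positive roots is a regular $\iota$-fixed point. At this point the differentials of either system form a basis of $\mathfrak a^*$ consisting of $\iota$-eigenvectors. So each system has exactly $\dim\mathfrak a^{\pm\iota}$ members of sign $\pm$.

Each $f_i^\pm$ is a polynomial in $(g^+,g^-)$, even or odd in $g^-$ according to its sign. In particular we can write
$$f_i^-=\sum_ja_{ij}\,g_j^-$$
with homogeneous $a_{ij}\in\mathbb Q[g^+,g^-]$. Put
$$\Delta_0=\det(a_{ij}),\qquad \Delta_-=\Delta_0|_{g^-=0},\qquad \Delta_+=\det\big(\partial f_i^+/\partial g_j^+\big)\big|_{g^-=0},$$
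an empty determinant being $1$.

At $g^-=0$ the matrix $\partial f/\partial g$ is block diagonal, and its two blocks have determinants $\Delta_\pm$. By the chain rule, for some $c\in\mathbb Q^\times$,
$$\Delta_+\Delta_-=c\prod_{\alpha\in S}\alpha\qquad\text{on the locus }g^-=0.\tag{3}$$
Define
$$\Delta=\Delta_0\cdot\frac{\Delta_+}{\gcd(\Delta_+,\Delta_-)},$$
with the gcd taken in $\mathbb Q[g^+]$. On the locus $g^-=0$, this polynomial equals $\mathrm{lcm}(\Delta_+,\Delta_-)$.

**Property 2.** If $w\iota y=y$, then every $f_i^-$ vanishes at $y$. If some $g_j^-(y)\ne0$, the matrix $(a_{ij}(y))$ is singular, so $\Delta(y)=0$.

Otherwise all $W_\nu$-invariants agree at $y$ and $\iota y$. Then $\iota y=w_1y$ for some $w_1\in W_\nu$, and $ww_1\notin W_\nu$ fixes $y$. So some $\alpha\in S$ vanishes at $y$. By (3), $\Delta(y)=0$.

**Property 1.** The $g_j^-$ vanish on $\mathfrak a^\iota$. So $\mathbb Q[g^+]\to\mathbb Q[\mathfrak a^\iota]$ is a finite map between polynomial rings of the same dimension. Such a map preserves coprimality. Hence $\Delta|_{\mathfrak a^\iota}$ is the lcm of the restrictions of $\Delta_+$ and $\Delta_-$. By (3), it suffices to compute its order along each hyperplane $\Pi=\mathfrak a^\iota\cap\alpha^\perp$ of $\mathfrak a^\iota$, for $\alpha\in S$.

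Put $\Phi_\Pi=\Phi'\cap\Pi^\perp$. Every root has nonzero restriction to $\mathfrak a^\iota$. So the roots in $\Phi_\Pi$ restrict to nonzero multiples of $\alpha$, and none of them is orthogonal to $\nu$.

The map $\iota$ permutes the simple roots of $\Phi_\Pi$. The orbit sums are linearly independent and lie on the line $\mathfrak a^\iota\cap\Pi^\perp$. So there is a single orbit of simple roots, which leaves three cases:

| type of $\Phi_\Pi$ | $A_1$ | $A_1\times A_1$ | $A_2$ |
|---|---|---|---|
| number of positive roots | 1 | 2 | 3 |
| number of $\iota$-orbits on them | 1 | 1 | 2 |

By (3), $\mathrm{ord}_\Pi\Delta_++\mathrm{ord}_\Pi\Delta_-$ is the number of positive roots in the table.

We claim that in the last two cases both orders are positive. Let $\gamma\neq\iota\gamma$ be the simple roots of $\Phi_\Pi$. Take $y\in\Pi$ orthogonal to no root outside $\Phi_\Pi$; such points are Zariski dense in $\Pi$. Then $y$ is regular for $W_\nu$, so the $dg_j^\pm(y)$ form a basis of the dual of $\mathfrak a^{\pm\iota}$.

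The reflections in $\gamma$ and $\iota\gamma$ fix $y$. So every $df_i^\pm(y)$ kills $\gamma$ and $\iota\gamma$, and hence kills the nonzero vector $\gamma\pm\iota\gamma\in\mathfrak a^{\pm\iota}$. Therefore $\Delta_+(y)=\Delta_-(y)=0$, which proves the claim.

The larger of the two orders is thus $1,1,2$ in the three cases. This is the number of orbits, so property 1 holds after rescaling $\Delta$. ∎

## 6. Proof of Theorem B

Pulling $\ell$ back along a surjection onto $\sigma$ does not change $D_\ell$. So we may assume that $\sigma=I_{Q\cap M}^M\rho$.

### Step 1. A special case

Assume that:

> $(*)$ There is a $\theta$-stable parabolic subgroup $P_1=M_1V_1\supseteq P$, with $M_1\supseteq M$, such that $\theta$ maps $P\cap M_1$ to its opposite in $M_1$.

This includes the $\theta$-split case, where $P_1=G$. Under $(*)$ we have $\Phi_{M_1}=\Phi_M\sqcup\mathrm{Inv}\sqcup(-\mathrm{Inv})$.

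Fix $\beta\in\mathcal B$ and $c\in R^\times$. Put $n=n_\beta$, $\mathfrak s'=\mathfrak s\cap\beta^\perp$, and
$$\Phi'=\Phi_{M_1}\cap\mathfrak s'^\perp=\Phi_M\sqcup\mathrm{Inv}_\beta\sqcup(-\mathrm{Inv}_\beta).$$
Apply Lemma 5 with $\Phi'^+=\Phi_M^+\sqcup\mathrm{Inv}_\beta$ and $\nu=\nu_0$. Then $W_\nu=W_M$ and $S=\mathrm{Inv}_\beta$. We obtain $\Delta$ of degree $n$, whose restriction to $\mathfrak s$ is a nonzero multiple of $\beta^n$.

**(a) A multiplicative version of $\Delta$.** Let $Y=X_*(A_N)$, and let $\Gamma$ be its finite group of isometries. Write $\mathfrak m$ for the augmentation ideal of a group ring. In $\mathbb Q[Y]$ we have $\mathfrak m/\mathfrak m^2=\mathfrak a_N$.

Choose a $\Gamma$-equivariant linear section $\mathfrak a_N\to\mathfrak m$, and extend it to an algebra homomorphism
$$\mathrm{Log}:\mathrm{Sym}(\mathfrak a_N)\to\mathbb Q[Y].$$
View $\Delta|_{\mathfrak a_N}$ as an element of $\mathrm{Sym}^n\mathfrak a_N$. Let $\widetilde\Delta\in\mathbb Z[Y]$ be a sufficiently divisible nonzero integer multiple of $\mathrm{Log}(\Delta|_{\mathfrak a_N})$. The ring $\mathbb Z[\Lambda]/\mathfrak m^{n+1}$ is torsion-free, so for some nonzero integer $\kappa$,
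$$\mathrm{pr}(\widetilde\Delta)\equiv\kappa\,(t^\beta-1)^n\pmod{\mathfrak m^{n+1}}\quad\text{in }\mathbb Z[\Lambda].\tag{4}$$

We claim that for every $\vartheta\in\Gamma$ with $\vartheta^2=1$,
$$\Delta|_{\mathfrak a_N^{-\vartheta}}=0\quad\Longrightarrow\quad\widetilde\Delta\in\big(t^\lambda-1:\lambda\in Y^\vartheta\big)\subseteq\mathbb Z[Y].\tag{5}$$
Indeed, the hypothesis puts $\Delta|_{\mathfrak a_N}$ in the ideal generated by $\mathfrak a_N^\vartheta$. For $\lambda\in\mathfrak a_N^\vartheta$, the element $-\vartheta\in\Gamma$ negates $\mathrm{Log}\,\lambda$. But $-\vartheta$ acts trivially on $Y/Y^\vartheta$. So $\mathrm{Log}\,\lambda$ maps to zero in $\mathbb Q[Y/Y^\vartheta]$. Hence $\widetilde\Delta$ maps to zero in $\mathbb Z[Y/Y^\vartheta]$, which is (5).

We put the primes dividing $\kappa$ into $\Sigma$.

**(b) A general point of the divisor.** In the torus $\mathrm{Hom}(\Lambda,R^\times)$, let $\mathcal D$ be the irreducible divisor $t^\beta=c$. For $u\in\mathcal U$, let $Z_u$ be the zero set of $\mathrm{pr}(\mathfrak b_u)$.

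Choose $\chi_0\in\mathcal D$ lying only on those $Z_u$ that contain $\mathcal D$. Twisting $\sigma$ and $\rho$ by $\chi_0$ translates the torus. So we may assume that $\chi_0=1$ and $c=1$.

If $1\notin Z_u$, choose $b_u\in\mathfrak b_u$ with $\mathrm{pr}(b_u)(1)\neq0$.

If $1\in Z_u$, we show that $\widetilde\Delta\in\mathfrak b_u$. In this case $\mathfrak b_u=(t^\lambda-1:\lambda\in Y^{\theta_u})$. Since $\mathcal D\subseteq Z_u$, we have $\mathrm{pr}(Y^{\theta_u})\subseteq\mathbb Z\beta$. Hence $\theta_u=-1$ on $\mathfrak s'$.

The closed group $P_1$ contains $x_g$ for all $g\in O$, so it contains $x_u$. As $x_u$ normalizes $A_0$, we get $\theta_u=w\theta$ on $\mathfrak a$ with $w\in W_{M_1}$. This $w$ fixes $\mathfrak s'$ pointwise, so $w\in W'$. Moreover $w\notin W_M$, because $\theta_u\nu_0\ne-\nu_0$ by Lemma 2.

Thus $-\theta_u\in(W'\smallsetminus W_M)\iota$. By Lemma 5, $\Delta$ vanishes on $\mathfrak a^{-\theta_u}$. By (5), $\widetilde\Delta\in\mathfrak b_u$.

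**(c) Conclusion.** The element
$$b=\widetilde\Delta\prod_{u:\,1\notin Z_u}b_u$$
lies in every $\mathfrak b_u$, $u\in\mathcal U$. By Theorem C, $(t^\beta-1)^{m(\beta,1)}$ divides $\mathrm{pr}(b)$. By (4), $\mathrm{pr}(b)\notin\mathfrak m^{n+1}$. Hence $m(\beta,1)\le n$.

### Step 2. Rank-one intertwining operators

Let $a$ be a simple root of $A_M$ in $V$, and $M_a\supset M$ the Levi subgroup it defines. Let $P'=MV'$ be the parabolic subgroup adjacent to $P$ across $a$. Put $\Phi_a=\Phi_V\cap\Phi_{M_a}$.

Consider the standard intertwining operator of $M_a$ from $P\cap M_a$ to $P'\cap M_a$, on the universal unramified twist of $\sigma$. Under the duality pairing, it is the intertwining period for
$$(M_a\times M_a,\ M_a),\qquad (P\cap M_a)\times(P'\cap M_a),\qquad\sigma\boxtimes\sigma^\vee .$$
A denominator of this period in $R[\Lambda_M]$ is a denominator of the operator [CM, Lemma 5.10 and its proof]. It is then also a denominator of the induced operator $\mathcal M_{P'|P}$ of $G$ [CM, Corollary 5.11].

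The displayed parabolic subgroup is split for the involution exchanging the two factors, and $\sigma\boxtimes\sigma^\vee$ is induced from $\rho\boxtimes\rho^\vee$. So Step 1 applies. The inversions are $(\Phi_a,0)\sqcup(0,-\Phi_a)$. They project to a single ray, and $\iota$ exchanges the two halves.

Hence $\mathcal M_{P'|P}$ has a denominator $e(t^\gamma)$, where $\gamma\in\Lambda_M$ is primitive on the ray of $a$. The roots of $e\in R[X]$ are nonzero and have multiplicity at most $\#\Phi_a$.

### Step 3. Induction on the number of inversions

Suppose first that every simple root $a$ of $A_M$ in $V$ satisfies $\theta a>0$ or $\theta a=-a$. Let $P_1=M_1V_1\supseteq P$ be defined by the simple roots with $\theta a=-a$. Then $\theta$ acts by $-1$ on their span. It sends every other simple root to a positive root outside that span. So $\theta$ preserves the roots of $V_1$, and $(*)$ holds. Step 1 applies.

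Otherwise choose $a$ with $\theta a<0$ and $\theta a\ne-a$, and take $P'$ as in Step 2. We use the simple functional equation [CM, Lemma 5.14 and Proposition 5.16]. It says that $\ell$ is also a datum for $P'$ and that, with compatible measures,
$$J_\ell^P=J_\ell^{P'}\circ\mathcal M_{P'|P}.\tag{6}$$
Here the operator is specialized along $R[\Lambda_M]\to\mathcal A$. (In [CM] the group $P'$ is conjugated into standard position, which does not affect denominators.)

We have $\Phi_{V'}=(\Phi_V\smallsetminus\Phi_a)\sqcup(-\Phi_a)$ and $-\theta\Phi_a\subseteq\Phi_V\smallsetminus\Phi_a$. Therefore
$$\mathrm{Inv}(P)=\mathrm{Inv}(P')\sqcup\Phi_a\sqcup(-\theta\Phi_a).$$
The last two sets are exchanged by $\iota$, and they project to the ray of a single $\beta_a\in\mathcal B$. So
$$n_{\beta_a}(P)=n_{\beta_a}(P')+\#\Phi_a,$$
and the other $n_\beta$ are unchanged. Here $n_\beta(P')=0$ if no inversion of $P'$ projects to the ray of $\beta$.

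Write $\mathrm{pr}\,\gamma=k\beta_a$ with $k\geq1$, and put the primes dividing $k$ into $\Sigma$. The specialized operator has the denominator $e(t^{k\beta_a})$. As $k$ is invertible in $R$, the roots of $e(X^k)$ still have multiplicity at most $\#\Phi_a$. Equation (6) and the induction hypothesis for $P'$ now give $m(\beta,c)\le n_\beta(P)$.

It remains to see that $\Sigma$ is finite. The integers $\kappa$ and $k$, including those from Step 2, depend only on root systems, lattices, parabolic subgroups containing $A_0$, and the action of $\theta$ on $\mathfrak a$. Up to conjugation $A_0$ is fixed, and that action lies in a fixed coset of $W$. So only finitely many such data occur for a given $(G,\theta)$. ∎

## 7. Sharpness and explicit denominators

### 7.1. The bound is attained

Take $R=\mathbb C$.

**The group case.** Let $G=G_0\times G_0$ with $G_0$ split, and let $H$ be the diagonal. Let $P=P'\times P''$, where $P'=M_0V'$ and $P''=M_0V''$ are any two parabolic subgroups with the same Levi subgroup. Take $\sigma=\sigma_0\boxtimes\sigma_0^\vee$ with its natural pairing. Here $\sigma_0$ is the spherical constituent of the principal series of $M_0$ induced from the trivial character.

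By the Gindikin–Karpelevich formula [Cas, Theorem 3.1], the period of the spherical vector is a nonzero constant times
$$\prod_{\alpha\in\Phi_{V'}\cap(-\Phi_{V''})}\frac{1-q^{-1}\Psi(\alpha^\vee(\varpi),1)}{1-\Psi(\alpha^\vee(\varpi),1)} .$$
These roots $\alpha$ index the $\iota$-orbits on $\mathrm{Inv}$. Hence $m(\beta,1)=n_\beta$ for all $\beta\in\mathcal B$ simultaneously.

**The Galois case.** Let $E/F$ be an unramified quadratic extension of $p$-adic fields. Take the open orbit for $(\mathrm{GL}_{2n}(E),\mathrm{GL}_{2n}(F))$, with $P$ of type $(n,n)$. There is one $\beta$. There are $n^2$ inversions, and $\iota$ fixes $n$ of them. So $n_\beta=n(n+1)/2$.

Let $\pi_0$ be the irreducible representation $1\times\dots\times1$ of $\mathrm{GL}_n(E)$, and let $\sigma=\pi_0\boxtimes\pi_0$. By [JLR, Theorem 36], the period of the spherical vector of $\pi_0|\det|_E^s\times\pi_0|\det|_E^{-s}$ is, up to a nonzero constant,
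$$\frac{L(2s,\pi_0,\mathrm{As}^+)}{L(2s+1,\pi_0,\mathrm{As}^-)},\qquad L(2s,\pi_0,\mathrm{As}^+)=(1-q^{-2s})^{-n}(1-q^{-4s})^{-n(n-1)/2}.$$
It has a pole of order exactly $n(n+1)/2$ at $s=0$.

For comparison, the boundary orbits are indexed by $1\le a\le n$. Their Jacquet modules are $r_{(a,n-a)}\pi_0\boxtimes r_{(n-a,a)}\pi_0$, and their modulus factors are trivial [CM, §6.2]. The $a$-th module has $\binom na^2$ irreducible subquotients, all with trivial central character. So $d_{\rm CM}$ vanishes at $s=0$ to order
$$\sum_{a=1}^n\binom na^2=\binom{2n}n-1 .$$

### 7.2. Euler-type denominators for $\mathrm{GL}_n$

Let $R$ be algebraically closed, of any characteristic $\neq p$, and let $\eta=1$. Let $G=\mathrm{GL}_n(K)$, where $K$ is $F$ or a quadratic extension $E$. Let $P$ be $\theta$-split with $r$ blocks.

Write $\sigma$ as a quotient of $I_{Q\cap M}^M(\rho_1\boxtimes\dots\boxtimes\rho_k)$. Here $\rho_i$ is an irreducible cuspidal representation of $\mathrm{GL}_{n_i}(K)$ with central character $\omega_i$. Let $\epsilon_i$ be the central cocharacter of the $i$-th block of $N$, and let $[i]\in\{1,\dots,r\}$ be the block of $M$ containing it. Put
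$$z_i=\omega_i(\varpi)\,\Psi(\epsilon_i(\varpi))\in\mathcal A^\times .$$

**Corollary D.** *For every $\ell$, the exact denominator $D_\ell$ divides the following nonzero element.*

1. *If $H$ is an orthogonal, symplectic or unitary group, with $\varepsilon=1,-1,0$ respectively:*
$$\prod_{[i]<[j],\ n_i=n_j}\big(1-q^{-\varepsilon n_i}z_iz_j^{-1}\big).$$
2. *If $K=E$ and $H$ is conjugate to $\mathrm{GL}_n(F)$:*
$$\prod_{2[i]\le r}(1-z_i)\prod_{\substack{i<j,\ n_i=n_j\\ [i]+[j]\le r}}(1-z_iz_j).$$

*Proof.* Each product has an evident lift to $\mathcal C$. By Theorem C it suffices to show that, for each $u\in\mathcal U$, one factor of this lift lies in $\mathfrak b_u$.

We first compute $\xi_u(\lambda(\varpi))$ for $\lambda\in X_*(A_N)^{\theta_u}$. Consider the roots $a$ of $A_N$ in $U$.

- Those with $\theta_ua<0$ are permuted by $-\theta_u$, which negates $\langle a,\lambda\rangle$. Together they contribute trivially.
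- A pair of distinct positive roots $a,\theta_ua$ contributes equally to $\delta_{Q_u}$ and $\delta_Q^{1/2}$.

Only the fixed roots remain. Let $d_a^\pm$ be the $F$-dimensions of the eigenspaces of $\theta_u$ on the root space of $a$. Then
$$\xi_u(\lambda(\varpi))=\prod_{a>0,\ \theta_ua=a}q^{\langle a,\lambda\rangle(d_a^--d_a^+)/2}.\tag{7}$$

*Case 1.* Here $\theta=-1$ on $\mathfrak a_M$, and $\theta_u\epsilon_i=-\epsilon_{\tau i}$ for an involution $\tau$ with $n_{\tau i}=n_i$. If $[\tau i]=[i]$ for all $i$, then $\theta_u\nu_0=-\nu_0$, contrary to Lemma 2. So there are $i$ and $j=\tau i$ with $[i]<[j]$.

Take $\lambda=\epsilon_i-\epsilon_j$. The only positive $\theta_u$-fixed root not orthogonal to $\lambda$ is that of the $(i,j)$ block, and it pairs with $\lambda$ to give $2$. Blocks $i$ and $j$ are dual totally isotropic subspaces. So the fixed part of this root space consists of the alternating, symmetric or skew-hermitian $n_i\times n_i$ matrices, respectively. By (7), $\xi_u(\lambda(\varpi))=q^{\varepsilon n_i}$, as required.

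*Case 2.* Here $\theta$ reverses the blocks of $M$, and $\theta_u\epsilon_i=\epsilon_{\tau i}$ for an involution $\tau$ with $n_{\tau i}=n_i$. By Galois descent $d_a^+=d_a^-$, so (7) equals $1$. The block sizes of $M$ are symmetric, which gives
$$\sum_in_i\big([i]+[\tau i]-r-1\big)=0 .$$
By Lemma 2, not all terms vanish. So $[i]+[\tau i]\le r$ for some $i$. Take $\lambda=\epsilon_i$ if $\tau i=i$, and $\lambda=\epsilon_i+\epsilon_{\tau i}$ otherwise.

In both cases, the exponent of the monomial in each factor pairs positively with $\sum_i(r+1-2[i])\epsilon_i\in\mathfrak s$, for the standard inner product. So the products are nonzero. ∎
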